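# Color-octet quarkonium production in SM Higgs decays with four towers of logarithms resummed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inclusive widths of the SM Higgs boson into $J/\psi$ and $\Upsilon$ through the ${}^3S_1$ color-octet state gain two powers of $\ln(M_H^2/M_V^2)$ at each order in $\alpha_s$. The four highest towers of these logarithms are summed here to all orders (N$^3$DL accuracy), with absolute normalization, for both $H\to b\bar b$ and $H\to gg$. The central step is a closed-form calculation of soft octet-pair emission at next-to-leading order. The result also gives every logarithm of the NLO $b\bar b$ width and of the NNLO $gg$ width. The $J/\psi$ yields in the two channels exceed their lowest-order values by factors of about 1.5 and 3.5.

PACS numbers: 12.38.Bx, 12.38.Cy, 14.40.Pq, 14.80.Bn

The Standard Model (SM) fixes all decay rates of the Higgs boson once its mass, 125 GeV, is known. About two thirds of the decays go to $b\bar b$ or $gg$, which are hard to isolate at a hadron collider. A vector quarkonium $V$ among the decay products supplies a clean lepton pair, and its rate also tests how quarkonia are formed.

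Qiao, Yuan and Chao [1] studied this rate at lowest order in nonrelativistic QCD (NRQCD) [2]. They found that $H\to b\bar b+Q\bar Q({}^3S_1^{(8)})$ dominates for $J/\psi$ and matters little for $\Upsilon$. Further channels were treated in Refs. [3,4], and Pan et al. [5] computed the next-to-leading order (NLO) correction to the dominant $J/\psi$ channel numerically. That correction doubles the width, so fixed order is not enough. For the related $Z$ decay, Boyd, Leibovich and Rothstein [6] summed the leading double logarithms (DL).

The total yield is an average multiplicity. Heavy-quark multiplicities have been resummed at next-to-DL accuracy [7], and subjet multiplicities at NNDL accuracy [8]. Chang, Chen, Simmons-Duffin and Zhu [9] explained how multiplicities evolve through the mixing of DGLAP and BFKL operators. This evolution has very recently been extended to two loops and applied to light hadrons [10], whose matching coefficients are nonperturbative. Feng, Jia and Sang [11] have computed the NNLO $g\to{}^3S_1^{(8)}$ fragmentation function, with expansions about its endpoints.

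In this paper the octet Higgs widths themselves are obtained at N$^3$DL accuracy. The result is Eqs. (29)–(31). The three-operator structure and the two-loop evolution are not claimed as new. I derive the evolution in the scheme of my matching constants so that all pieces are consistent. The derivation assumes NRQCD factorization and the usual leading-power factorization of soft and collinear radiation.

Let $M=2m_Q$, $L=\ln(M_H^2/M^2)$ and $a=\alpha_s/2\pi$, with $n_f=5$ flavors in the $\overline{\rm MS}$ scheme. Write

$$\Gamma(H\to V+X)\big|_{{}^3S_1^{(8)}}=\Gamma_{\rm had}\,P_V\,\mathcal N,\qquad P_V=\frac{\pi\alpha_s(M)}{3M^3}\langle\mathcal O_8^V({}^3S_1)\rangle .\tag{1}$$

Here $\Gamma_{\rm had}$ is the full hadronic width induced by either the bottom Yukawa coupling or the heavy-top $Hgg$ coupling. Their interference, which needs a helicity flip, is not considered. Powers of $M/M_H$ are dropped, and $m_b$ is counted as of order $M$. The aim is to find all terms $a^nL^k$ of $\mathcal N$ with $k\ge 2n-3$.

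I use $d=4-2\epsilon$, $C_g=C_A$, $C_q=C_F$, and

$$b_0=\tfrac{11}6C_A-\tfrac13n_f,\quad \nu=(C_A-2C_F)n_f,\quad c_\epsilon=e^{\epsilon\gamma_E}\Gamma(1+\epsilon),\quad N_\epsilon=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)} .$$

Hats denote bare quantities, a superscript $(n)$ denotes the coefficient of $a^n$, and moments are $\int_0^1dz\,z^\omega$. The timelike splitting matrix is $P=aP^{(0)}+a^2P^{(1)}+a^3P^{(2)}+\dots$, where $P_{ji}$ describes $i\to j$.

The quarkonium is either collinear to a hard parton or soft. In the first case it is described by the fragmentation function $P_V\hat D_i$. In the second it is radiated by Wilson lines. For a lightlike dipole of unit color charge, boost invariance makes the yield flat in rapidity. With $M_T^2=M^2+P_T^2$, $r=M^2/M_T^2$ and $\mu=M$, the yield per unit rapidity is $P_V\hat s$, where

$$\hat s=\int d\hat s,\qquad d\hat s=2aN_\epsilon\,r^{\epsilon-1}(1-r)^{-\epsilon}\,[1+a\,w(r)]\,dr,\qquad 0<r<1 .\tag{2}$$

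Only dipoles occur through $a^2$. Three lightlike directions have no rescaling invariant, so a term $f^{abc}T_i^aT_j^bT_k^c$ could multiply only a constant and single rapidity logarithms. These drop out by antisymmetry and color conservation.

To join the two regions, weight $V$ by $(2E_V/M_H)^\omega$, in the manner of the collinear anomaly [12]. A parton with energy $x_iM_H/2$ gives $x_i^\omega\hat D_i(\omega)$, which has the pole $C_i\hat s/\omega$. A dipole gives

$$-\mathbf T_i\cdot\mathbf T_j\int d\hat s\,\Big[-\frac2\omega+\ln\frac{s_{ij}}{x_ix_jM_T^2}\Big].$$

The poles cancel by color conservation, leaving

$$\mathcal N=\hat d_g\hat n_g+\hat d_q\hat n_q+\hat s\,\hat\lambda(M),\qquad \hat\lambda(\mu)=\Big\langle-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\ln\frac{s_{ij}}{\mu^2}\Big\rangle ,\tag{3}$$

$$\hat d_i=\lim_{\omega\to0}\Big[\hat D_i(\omega)-\frac{C_i\hat s}{\omega}\Big]+\frac{C_i}2\int d\hat s\,\ln r .\tag{4}$$

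Here $\hat n_g$ and $\hat n_q$ are the mean numbers of gluons and of quarks plus antiquarks in the massless decay. The quantity $\lambda$ is a full-color version of the Lund string length [13]. It plays the part of the BFKL operator of Ref. [9].

The vector $O=(n_g,n_q,\lambda)$ closes under renormalization through two loops [10,14]. With $t=\ln(M_H^2/\mu^2)$,

$$\frac{dO}{dt}=(\Gamma_0+a\Gamma_1+a^2\Gamma_2)\,O .\tag{5}$$

The only nonzero entries of $\Gamma_0$ are $\Gamma_{0,\lambda i}=C_i/2$. Write $O=Y\hat O$ and $(\hat d_g,\hat d_q,\hat s)=c\,Y$, with $c$ a finite row vector. For $\epsilon<0$ the coupling obeys $da/dt=\epsilon a+b_0a^2$ and vanishes as $t\to\infty$, where $O$ becomes the bare vector. Hence, with $K_n(t)=e^{-\Gamma_0t}\Gamma_ne^{\Gamma_0t}$,

$$\begin{aligned}Y^{(1)}&=-\int_0^\infty\! dt\,e^{\epsilon t}K_1,\\ Y^{(2)}&=\int_{0<t<t'}\!\!dt\,dt'\,e^{\epsilon(t+t')}K_1(t)K_1(t')-\int_0^\infty\! dt\Big[e^{2\epsilon t}K_2+\frac{b_0}\epsilon(e^{2\epsilon t}-e^{\epsilon t})K_1\Big].\end{aligned}\tag{6}$$

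To see what is needed, count $L\sim\lambda\sim a^{-1/2}$ and $n_i\sim1$. The four towers are then the terms through relative order $a^{3/2}$. They require:

- $O(t=0)$, $c_g$ and $c_q$ at one loop;
- $c_\lambda$ at two loops;
- $\Gamma_1$, and all of $\Gamma_2$ except $\Gamma_{2,\lambda i}$;
- the two-loop running coupling.

Everything else, including three-loop color multipoles, is of relative order $a^2$ or smaller.

The values at $t=0$ follow from the three-parton decays alone, by unitarity. With $y_{ij}=s_{ij}/M_H^2$ and $e_3=y_{12}y_{13}y_{23}$,

$$\hat O=O_2+aN_\epsilon\int dy_{13}\,dy_{23}\,e_3^{-\epsilon}\,F\,(O_3-O_2),$$

where $O_m$ is the value on the $m$-parton state. Label the quarks 1 and 2, and let $e_2=y_{12}y_{13}+y_{12}y_{23}+y_{13}y_{23}$. The standard matrix elements (see Ref. [15] for the gluonic ones) are

$$\begin{aligned}F_{b\bar bg}&=C_F\frac{2y_{12}+(1-\epsilon)(1-y_{12})^2}{y_{13}y_{23}},\qquad F_{ggg}=\frac{2C_A}3\Big[\frac{(1-e_2)^2}{e_3}+\frac{2(1-2\epsilon)}{1-\epsilon}\Big],\\ F_{q\bar qg}&=n_f\frac{y_{13}^2+y_{23}^2-\epsilon(1-y_{12})^2}{(1-\epsilon)y_{12}} .\end{aligned}\tag{7}$$

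The last two belong to the $Hgg$ coupling. Two partons have $\lambda=0$, and three gluons have $\lambda=\frac12C_A\ln e_3$. The other states have $\lambda=\frac12C_A\ln(y_{13}y_{23})+(C_F-\frac12C_A)\ln y_{12}$.

Every integral is $\int y_{12}^{\alpha-1}y_{13}^{\beta-1}y_{23}^{\gamma-1}=\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)/\Gamma(\alpha+\beta+\gamma)$ or a first derivative of it. For Born partons of type $i$ one finds

$$\hat n_j^{(1)}=\frac{2\delta_{jg}C_i}{\epsilon^2}-\frac{2g_{ji}}\epsilon+\kappa_j,\qquad \hat\lambda^{(1)}=\frac{2C_AC_i}{\epsilon^3}-\frac{\sum_jC_jg_{ji}}{\epsilon^2}-\frac{2v_i}\epsilon+\kappa_\lambda ,\tag{8}$$

with

$$\begin{gathered}g_{gg}=-\tfrac{11}6C_A-\tfrac13n_f,\quad g_{gq}=-\tfrac32C_F,\quad g_{qg}=\tfrac23n_f,\quad g_{qq}=0,\\ v_g=\tfrac12\zeta_2C_A^2-\tfrac{23}{36}C_An_f+\tfrac59C_Fn_f,\qquad v_q=C_F^2(\tfrac54-2\zeta_2)+C_AC_F(\tfrac52\zeta_2-\tfrac32).\end{gathered}\tag{9}$$

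The initial values are $n_j=2\delta_{ji}+a(M_H)\kappa_j$ and $\lambda=a(M_H)\kappa_\lambda$. For $H\to b\bar b$,

$$\begin{gathered}\kappa_g=C_F(\tfrac{21}2-7\zeta_2),\qquad\kappa_q=0,\\ \kappa_\lambda=C_F^2(16\zeta_3+6\zeta_2-18)+C_AC_F(\tfrac{27}8-\tfrac94\zeta_2-\tfrac{26}3\zeta_3).\end{gathered}\tag{10}$$

For $H\to gg$,

$$\begin{gathered}\kappa_g=C_A(\tfrac{73}6-7\zeta_2)+\tfrac73n_f,\qquad\kappa_q=-\tfrac{14}3n_f,\\ \kappa_\lambda=C_A^2(\tfrac{22}3\zeta_3+\tfrac{55}{12}\zeta_2-\tfrac{153}8)+C_An_f(\tfrac{31}6-\tfrac{11}6\zeta_2)+C_Fn_f(\zeta_2-\tfrac12).\end{gathered}\tag{11}$$

Comparing the poles of Eq. (8) with Eq. (6) shows that the nonzero entries of $\Gamma_1$ are $\Gamma_{1,ji}=g_{ji}$, $\Gamma_{1,g\lambda}=2$ and $\Gamma_{1,\lambda i}=v_i$. The columns $i$ of $Y^{(1)}$ are $-\frac12$ times those poles. The remaining nonzero entries are $Y^{(1)}_{g\lambda}=2/\epsilon$ and $Y^{(1)}_{\lambda\lambda}=C_A/\epsilon^2$.

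The one-loop coefficients at $\mu=M$ follow from the known fragmentation functions [16]. Let $p(z)=1/[z(1-z)]-2+z(1-z)$ and $\rho_f=m_f^2/M^2$. The gluon function, with the loops of massive flavors included, is

$$\begin{aligned}\hat D_g^{(1)}={}&2C_Ac_\epsilon(1-z)^{-2\epsilon}\Big[\Big(\frac1\epsilon-1\Big)p(z)+\frac{1-z}z\Big]\\ &+\delta(1-z)\Big[\frac{C_Ac_\epsilon}{\epsilon^2}+\frac{b_0-C_A}\epsilon+C_A\big(\tfrac{91}9-2\zeta_2+\tfrac{16}3\ln2\big)-8C_F+\sum_f\Pi_f+O(\epsilon)\Big],\end{aligned}\tag{12}$$

where $\Pi_f=4\int_0^1dx\,x(1-x)\ln|\rho_f-x(1-x)|$. The moments have the form

$$\hat D_i^{(1)}(\omega)=\frac{2c_\epsilon C_i}{\epsilon\omega}+\frac1\epsilon\Big[P^{(0)}_{gi}(\omega)-\frac{2C_i}\omega\Big]+D_i+\omega D_i'+\epsilon D_i^\epsilon+\dots$$

For the gluon, the bracket is $g_{gg}+g'\omega+g''\omega^2+\dots$, and

$$g'=C_A(\tfrac{67}{18}-2\zeta_2),\quad g''=C_A(2\zeta_3-\tfrac{413}{108}),\quad D_g'=C_A(\tfrac{697}{54}-\tfrac{16}3\zeta_2-8\zeta_3).\tag{13}$$

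The constant $D_g^\epsilon$ will cancel. Equations (2) and (4) give

$$c_i^{(1)}=D_i+\tfrac12\zeta_2C_i+\epsilon\,(D_i^\epsilon-\tfrac23\zeta_3C_i),\qquad c_\lambda^{(1)}=\zeta_2\epsilon-\tfrac23\zeta_3\epsilon^2 .\tag{14}$$

At $\epsilon=0$ the coefficients for a gluon and for a quark of flavor $f$ are

$$\begin{aligned}c_g^{(1)}={}&C_A(\tfrac{13}3+\tfrac52\zeta_2+\tfrac{16}3\ln2)-8C_F+\sum_f\Pi_f,\\ \frac{c_f^{(1)}}{C_F}={}&\frac{\zeta_2}2-\int_0^1\!dz\Big[\frac{2-2z+z^2}z\ln(1-z+\rho_fz^2)+z+\frac{(1+2\rho_f)z(1-z)}{1-z+\rho_fz^2}\Big]\\ &+\delta_{fQ}\Big[\frac2{N_c^2}\big(\tfrac{1189}{30}-57\ln2\big)-\frac{16}{N_c}\big(\tfrac34-\ln2\big)\Big].\end{aligned}\tag{15}$$

The last line is the integral of the identical-quark terms of Ref. [16].

The correction $w(r)$ to soft emission has to be calculated directly. Take Wilson lines $n,\bar n$ with $n\cdot\bar n=2$, and units in which $n\cdot P=\bar n\cdot P=M_T=1$. By charge conjugation, two gluons $(k_1,\mu)$ and $(k_2,\nu)$ couple to the pair only through $f^{abc}$. The three-gluon graph plus the heavy-quark trace is proportional to

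$$\begin{gathered}\mathcal V(1)-\frac{M^2}{2k_1\cdot k_2}\mathcal V(0),\\ \mathcal V^{\mu\nu}(\xi)=g^{\mu\nu}(k_1-k_2)\cdot e+e^\nu(2k_2+\xi k_1)^\mu-e^\mu(2k_1+\xi k_2)^\nu ,\end{gathered}\tag{16}$$

where $e$ is the polarization of the pair and $\mathcal V(1)$ is the Yang–Mills vertex.

For emission of the pair with a real gluon $k$, the $\xi$ terms vanish by current conservation. Equation (16) then simply replaces the propagator $1/(P+k)^2$ by $1/(2P\cdot k)$. The amplitude is therefore the two-gluon soft current in $d+1$ dimensions, for the null momenta $(P,M)$ and $(k,0)$, without the polarization of $k$ along the extra dimension.

Put $\alpha=n\cdot k$, $\beta=\bar n\cdot k$, $\Delta=2P\cdot k$ and $U=(1+\alpha)(1+\beta)$. Independent emission is scaleless. The correlated part of the squared current, divided by $g_s^2C_A$ times the Born term, is

$$W=\Big(2-\frac{\alpha+\beta}U\Big)\Big(\frac{\alpha+\beta}\Delta-1\Big)\frac1{\alpha\beta}-\frac4{\Delta U}+\frac{2(1-\epsilon)(\alpha-\beta)^2}{\Delta^2U^2}-\frac{4r}{\Delta^2U}.\tag{17}$$

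The first three terms, with $2(1-\epsilon)$ replaced by $3-2\epsilon$, are the Catani–Grazzini result [17] in $d+1$ dimensions. The unwanted polarization couples only through the three-gluon vertex. It contributes $4r/(\Delta^2U)+(\alpha-\beta)^2/(\Delta U)^2$, which has been subtracted.

Now set $\alpha,\beta=k_Te^{\pm\eta}$, so that $\Delta=2k_T\delta$ with $\delta=\cosh\eta-\sqrt{1-r}\cos\phi$. The real correction is

$$w_R=C_AN_\epsilon r^\epsilon\int d\eta\,dk_T\,k_T^{1-2\epsilon}\langle W\rangle_\phi .$$

The terms without $U$ are scaleless. The others follow from

$$\int_0^\infty dk_T\,\frac{k_T^{\,p-1}}U=\frac{\pi\sinh[(1-p)\eta]}{\sin(\pi p)\sinh\eta}$$

and its derivative in $\eta$. Only the last term of $W$ has a pole. Its angular integral, done in the rest frame of the pair, is $r\int d\eta\,\langle\delta^{-2}\rangle=2(1-\epsilon\ln r)+O(\epsilon^2)$.

With $u=\tanh\eta$ and $R=\sqrt{r+(1-r)u^2}$, the result is $w_R=C_A[1/\epsilon+\Phi(r)]$, where

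$$\Phi=\int_0^1du\Big[-\frac{4\eta\,(1/R-1)}{u(1-u^2)}-\frac{4\eta}{uR}+\frac2{R^3}\Big(\frac{(1+r)\eta}u-1\Big)\Big].$$

Define $S(r)=\int_0^1du\,\eta/(uR)$. Starting from $\int_0^1du\,(1/R-1)/(1-u^2)=-\frac12\ln r$, integration by parts and differentiation in $r$ give

$$r\!\int_0^1\!\frac{\eta\,du}{uR^3}=S+\tfrac12\ln r,\qquad\int_0^1\!du\,\frac{\eta u\,(1/R-1)}{1-u^2}=\tfrac14{\rm Li}_2(1-r),\qquad S+2rS'=-\frac{\ln r}{2(1-r)} .$$

Since $S(1)=\pi^2/8$, it follows that

$$\begin{gathered}\Phi=3\zeta_2-{\rm Li}_2(1-r)+\ln r-6S+\frac{2S+\ln r-2}r,\\ S=\sum_{m\ge0}r^m\Big[\frac1{(2m+1)^2}-\frac{\ln r}{2(2m+1)}\Big].\end{gathered}\tag{18}$$

The virtual correction depends on $r$, in Feynman gauge, only through graphs in which two gluons $k_1=k$ and $k_2=P-k$ leave the Wilson lines. With $x=n\cdot k$ and $y=\bar n\cdot k$, their color-antisymmetric current is

$$n^\mu n^\nu\Big(\frac1x-\frac1{1-x}\Big)-\bar n^\mu\bar n^\nu\Big(\frac1y-\frac1{1-y}\Big)-\frac{n^\mu\bar n^\nu}{x(1-y)}+\frac{\bar n^\mu n^\nu}{y(1-x)},$$

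with $+i0$ in each denominator. Use $2k_1\cdot k_2=M^2-k_1^2-k_2^2$ and the symmetry $k_1\leftrightarrow k_2$. Equation (16), divided by $k_1^2k_2^2$, becomes

$$\frac{\mathcal V(1)-\mathcal V(0)}{k_1^2k_2^2}+\frac{\mathcal V(0)}{k^2(k^2-P\cdot k)} .$$

Contract with the current and with $e\propto n-\bar n$, and divide by the Born term. The first numerator gives 4. The second gives

$$\frac1{x(1-x)}+\frac1{y(1-y)}-8+\frac1{x(1-y)}+\frac1{y(1-x)} .$$

The common factor is $-\frac18aC_A\,e^{\epsilon\gamma_E}M^{2\epsilon}\int d^dk/(i\pi^{d/2})$. Integrals involving only one of $n,\bar n$ do not depend on $r$. Thus $w_V=-\frac12C_A\,{\rm Re}X+{\rm const}$, where $X$ is the box with denominators $k^2$, $k^2-P\cdot k$, $x$ and $1-y$.

Combine the first two denominators with a Feynman parameter $u$, close the contour in $y$, and set $\chi=ur/[2-u(1-r)]$. This gives

$$\begin{aligned}{\rm Re}X&=-2c_\epsilon\int_0^{r/(1+r)}\frac{d\chi}{\chi^{1+\epsilon}}[r+(1-r)\chi]^{2\epsilon}\Big[\pi\cot\pi\epsilon-\frac{\chi^{-\epsilon}}\epsilon+\int_0^\chi\frac{\sigma^{-\epsilon}d\sigma}{1-\sigma}\Big]\\ &=c_\epsilon\Big[\frac{2\pi r^\epsilon\cot\pi\epsilon}\epsilon-\frac1{\epsilon^2}+2\ln r\ln(1+r)+2{\rm Li}_2(-r)\Big]+O(\epsilon).\end{aligned}\tag{19}$$

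The constant in $w_V$ is fixed by the limit $r\to0$, where the pair is a fragment of a gluon with large transverse momentum. Collinear factorization requires

$$w=A\,r^\epsilon+B+C_A\varphi(r),\qquad B=\hat D_g^{(1)}(\omega=2\epsilon)-\frac{b_0}\epsilon,\qquad\varphi(0)=0 .\tag{20}$$

Here $A$ is the correction to the massless gluon spectrum. Its virtual part is $-C_A(1/\epsilon^2-\frac52\zeta_2)$ [17]. Its real part is the limit of $w_R$ minus the real part of $B$, which is $C_A(\frac53-\frac8{3\epsilon})$. Therefore

$$\begin{aligned}A&=C_A\Big[-\frac1{\epsilon^2}+\frac{11}{3\epsilon}+\frac92\zeta_2-\frac{67}9\Big]+\epsilon A_1,\\ \varphi&=\Phi-\tfrac{11}3\ln r-2\zeta_2+\tfrac{52}9-\ln r\ln(1+r)-{\rm Li}_2(-r).\end{aligned}\tag{21}$$

The constant $A_1$ will cancel. Integrating term by term gives

$$J\equiv\int_0^1\frac{dr}r\varphi=2\zeta_3+(6\zeta_2-12)+(\tfrac{40}{27}-\tfrac23\zeta_2)+\tfrac32\zeta_3=\tfrac72\zeta_3+\tfrac{16}3\zeta_2-\tfrac{284}{27}.\tag{22}$$

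The four pieces come from ${\rm Li}_2(1-r)$, from $-6S$, from the $1/r$ term and from the box.

The two-loop matching can now be carried out. Define $S_A=Ae^{\epsilon\gamma_E}\Gamma(1+2\epsilon)/[\epsilon\,\Gamma(1+\epsilon)]$ and $S_B=2c_\epsilon B/\epsilon$. Equation (2) gives

$$\begin{aligned}\hat s^{(2)}&=S_A+S_B+2C_AJ,\\ \int d\hat s^{(2)}\ln r&=S_A[\psi(2\epsilon)-\psi(1+\epsilon)]+S_B[\psi(\epsilon)-\psi(1)]+O(\epsilon^0).\end{aligned}$$

On the other hand, Eq. (6) requires

$$\hat s^{(2)}=c_\lambda^{(2)}+\frac{2c_g^{(1)}}\epsilon+\frac{C_Ac_\lambda^{(1)}}{\epsilon^2}+\frac{C_A}{\epsilon^3}-\frac{11C_A}{3\epsilon^2}+\frac{\Gamma_{2,g\lambda}}{2\epsilon}.$$

The triple and double poles agree. The remaining terms give

$$\Gamma_{2,g\lambda}=C_A(\tfrac{134}9-10\zeta_2),\qquad c_\lambda^{(2)}=A_1+8g''+4D_g'+C_A(2J+3\zeta_3+\tfrac{11}6\zeta_2).\tag{23}$$

For $\hat d_i^{(2)}$ the limit $\omega\to0$ must be taken at fixed $\epsilon$, so the exact small-$z$ behavior of $\hat D_i^{(2)}$ is needed. Soft emission from the unsplit parton gives $C_i\hat s/z$. A collinear splitting $i\to jk$, with momentum fraction $x$ and transverse momentum $k_T$, adds a dipole $(jk)$. Per unit color charge this dipole radiates

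$$z\frac{d\mathcal N}{dz}=2ac_\epsilon Z\int_0^1dy\,[1+y(1-y)Z]^{-1-\epsilon},\qquad Z=\frac{z^2k_T^2}{x^2(1-x)^2M^2}.$$

The dipoles ending on the gauge link do not depend on $k_T$ and give scaleless integrals. Integration with $aN_\epsilon(M^2/k_T^2)^\epsilon\,dk_T^2/k_T^2$ produces a term proportional to $z^{-1+2\epsilon}$. Hence

$$\hat D_i^{(2)}(\omega)=\frac{C_i\hat s^{(2)}}\omega+\frac{2c_\epsilon^2E_i}{\epsilon^2(\omega+2\epsilon)}+\text{regular},\tag{24}$$

where $E_i=-\sum\mathbf T_j\cdot\mathbf T_k\int_0^1dx\,[x(1-x)]^{-2\epsilon}P_{i\to jk}(x,\epsilon)\equiv\sum_mE_{i,m}\epsilon^m$. The $d$-dimensional splitting functions give

$$\begin{aligned}E_q={}&\tfrac12C_AC_F\big[-\tfrac1\epsilon-\tfrac32+(4\zeta_2-\tfrac{13}2)\epsilon+(16\zeta_3+6\zeta_2-26)\epsilon^2\big],\\ E_g={}&\tfrac12C_A^2\big[-\tfrac1\epsilon-\tfrac{11}6+(4\zeta_2-\tfrac{67}9)\epsilon+(16\zeta_3+\tfrac{22}3\zeta_2-\tfrac{808}{27})\epsilon^2\big]\\ &-\tfrac14\nu\big[\tfrac23+\tfrac{23}9\epsilon+(\tfrac{281}{27}-\tfrac83\zeta_2)\epsilon^2\big].\end{aligned}$$

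When expanded in $\epsilon$, the two displayed terms of Eq. (24) contain only negative powers of $\omega$. The $1/\epsilon$ pole of the regular part at $\omega=0$ is therefore the $\omega^0$ term of the ordinary DGLAP pole, $\frac12P^{(1)}_{gi}+\sum_j(D_j+\omega D_j')P^{(0)}_{ji}$. The moments of the two-loop timelike kernels [18] are, up to $O(\omega)$,

$$P^{(1)}_{gi}=-\frac{8C_AC_i}{\omega^3}-\frac{8E_{i,0}}{\omega^2}+\frac{\pi_i}\omega+p_{gi},\qquad P^{(1)}_{qi}=-\frac{20n_fC_i}{9\omega}+p_{qi},\tag{25}$$

with $\pi_g=-\frac{23}9\nu$, $\pi_q=\frac{17}9C_AC_F$ and

$$\begin{aligned}p_{gg}&=\tfrac{40}{27}C_A^2+(\tfrac{19}{27}+\tfrac43\zeta_2)C_An_f-\tfrac{22}3C_Fn_f,\\ p_{gq}&=C_F^2(\tfrac{27}4+6\zeta_2-20\zeta_3)+C_AC_F(18\zeta_3-3\zeta_2-\tfrac{563}{54}),\\ p_{qg}&=C_Fn_f+(\tfrac{199}{27}-\tfrac43\zeta_2)C_An_f,\\ p_{qq}&=C_F(2C_F-C_A)(\tfrac{13}4-3\zeta_2+2\zeta_3)+\tfrac{317}{54}C_Fn_f .\end{aligned}\tag{26}$$

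By Eq. (4), the coefficient of $1/\epsilon$ in $\hat d_i^{(2)}$ is then

$$\tfrac12p_{gi}+\sum_jD_jg_{ji}+E_{i,2}+\zeta_2E_{i,0}-C_i\big[4g''+D_g^\epsilon+\tfrac14A_1+C_A(\tfrac{11}8\zeta_2-\tfrac{11}{12}\zeta_3)\big].$$

By Eqs. (6) and (14), with $\sum_jC_jg_{ji}=2E_{i,0}$, it must equal

$$\tfrac12\Gamma_{2,gi}+\sum_jD_jg_{ji}+2\zeta_2E_{i,0}-C_i\big[D_g^\epsilon-\tfrac43C_A\zeta_3\big].$$

Now redefine $n_g\to n_g+a^2c_\lambda^{(2)}\lambda$. This removes $c_\lambda$ and replaces $\Gamma_{2,gi}$ by $G_i=\Gamma_{2,gi}+\frac12C_ic_\lambda^{(2)}$. Both $A_1$ and $D_g^\epsilon$ drop out:

$$G_i=p_{gi}+2E_{i,2}-2\zeta_2E_{i,0}+C_i\big[2D_g'-4g''+C_A(J+\tfrac23\zeta_3-\tfrac{11}6\zeta_2)\big].\tag{27}$$

The quark row of $\Gamma_2$ follows from the same argument, applied to a count of slightly massive quarks in place of $V$. The soft function then starts at $a^2$, and the $E_i$ term is absent. The $1/\omega$ pole in Eq. (25) gives $\Gamma_{2,q\lambda}=-\frac{20}9n_f$. The difference $\Gamma_{2,qi}-p_{qi}$ is a constant times $C_i$. It is removed by a shift $n_q\to n_q+{\rm const}\times a^2\lambda$, which changes the initial values and the matching only beyond N$^3$DL.

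The last entry, $h=\Gamma_{2,\lambda\lambda}$, is fixed by the trace of $\Gamma_2$, which neither shift alters. Choose the dimension in which the coupling does not run. For $\omega\ne0$ the moments are then sums of three powers of $M_H^2$. Two exponents are the eigenvalues of $P(\omega)$. The third is the BFKL exponent [9,14],

$$\gamma_B=-\frac\omega2+aC_A\Big[-\frac2\omega+\frac{\zeta_3}2\omega^2+\dots\Big]+a^2\gamma_2(\omega)+\dots$$

I use the mixing property of Refs. [9,10] in the following form. The three exponents are the roots of a cubic whose coefficients are regular at $\omega=0$, order by order in $a$. At $\omega=0$ this cubic is the characteristic polynomial of the matrix in Eq. (5).

Regularity of ${\rm tr}P+\gamma_B$ makes the poles of $\gamma_2$ opposite to those of ${\rm tr}P^{(1)}$. Let $\bar\gamma$ be the $\omega^0$ term of $\gamma_2$. The absence of an $a^3/\omega$ term in $\det P+\gamma_B\,{\rm tr}P$ gives

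$$2C_A\bar\gamma=\tfrac12\tau+2C_Ap_{gg}+2C_Fp_{qg}-\tfrac{19}3C_AC_Fn_f+4\zeta_3C_A^3-\tfrac{23}9\nu g_{gg}-8E_{g,0}\,g'-8C_A^2g'' .$$

Here $\tau$ is the $1/\omega^2$ coefficient of ${\rm tr}P^{(2)}$. From Eqs. (14) and (15) of Moch and Vogt [19],

$$\begin{aligned}-27\tau={}&(4076-990\zeta_2-972\zeta_3)C_A^3+(739-36\zeta_2)C_A^2n_f\\ &-(1664-216\zeta_2)C_AC_Fn_f+108C_F^2n_f+46\nu n_f .\end{aligned}$$

It follows that

$$\bar\gamma=C_A^2(3\zeta_3+\tfrac{11}6\zeta_2-\tfrac{395}{54})+\nu(\tfrac13\zeta_2-\tfrac{71}{54}),\qquad h=\bar\gamma+p_{gg}-G_g .\tag{28}$$

All ingredients are now in hand. **The N$^3$DL width is Eq. (1) with**

$$\boxed{\;\mathcal N=\big[1+a(M)c_g^{(1)}\big]n_g(L)+a(M)\,\bar c\;n_q(L)+2a(M)\big(c_b^{(1)}-\bar c\big)\;}\tag{29}$$

Here $\bar c$ is the flavor average of $c_f^{(1)}$ in Eq. (15), and the last term is present only for $H\to b\bar b$. The functions $n_g$ and $n_q$ start from Eq. (10) or (11). With the two-loop coupling at $\mu^2=M_H^2e^{-t}$, they obey

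$$\begin{aligned}\frac{dn_g}{dt}&=(ag_{gg}+a^2G_g)n_g+(ag_{gq}+a^2G_q)n_q+\big[2a+a^2C_A(\tfrac{134}9-10\zeta_2)\big]\lambda,\\ \frac{dn_q}{dt}&=(ag_{qg}+a^2p_{qg})n_g+a^2p_{qq}n_q-\tfrac{20}9a^2n_f\lambda,\\ \frac{d\lambda}{dt}&=(\tfrac12C_A+av_g)n_g+(\tfrac12C_F+av_q)n_q+a^2h\lambda .\end{aligned}\tag{30}$$

The constants are those of Eqs. (9) and (26), together with

$$\begin{aligned}G_g&=C_A^2(\tfrac{58}{27}+2\zeta_2-\tfrac{23}6\zeta_3)+C_An_f(3\zeta_2-\tfrac92)+C_Fn_f(\tfrac{83}{27}-\tfrac{10}3\zeta_2),\\ G_q&=C_F^2(\tfrac{27}4+6\zeta_2-20\zeta_3)+C_AC_F(\tfrac{85}6\zeta_3-\tfrac83\zeta_2-\tfrac{35}6),\\ h&=C_A^2(\tfrac{41}6\zeta_3-\tfrac16\zeta_2-\tfrac{431}{54})+\nu(\tfrac{35}9-\tfrac43\zeta_2).\end{aligned}\tag{31}$$

Iterating Eq. (30) gives every logarithm through order $a^2$. With $a=a(M)$,

$$\begin{aligned}\mathcal N_{b\bar b}={}&a\big[C_F(L^2-3L)+\kappa_g+2c_b^{(1)}\big]\\ &+a^2C_F\Big\{\tfrac1{12}C_AL^4-\tfrac{31}{18}C_AL^3+\big[C_A(\tfrac{547}{36}-\tfrac72\zeta_2)+C_F(\tfrac52-4\zeta_2)+c_g^{(1)}\big]L^2\\ &\qquad+\big[C_A(11\zeta_3+\tfrac{95}6\zeta_2-\tfrac{521}{12})+C_F(24\zeta_2-8\zeta_3-\tfrac{45}2)-3c_g^{(1)}\big]L+O(1)\Big\},\end{aligned}\tag{32}$$

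$$\begin{aligned}\mathcal N_{gg}={}&2+a\big[C_AL^2+2g_{gg}L+\kappa_g+2c_g^{(1)}\big]\\ &+a^2\Big\{\tfrac1{12}C_A^2L^4-(\tfrac{11}6C_A^2+\tfrac19\nu)L^3+\big[C_A^2(\tfrac{81}4-\tfrac{15}2\zeta_2)+\tfrac{10}9\nu+C_Ac_g^{(1)}\big]L^2\\ &\qquad+\big[C_A^2(7\zeta_3+\tfrac{233}6\zeta_2-\tfrac{8485}{108})+C_An_f(\tfrac73\zeta_2-\tfrac{65}9)+C_Fn_f(\tfrac{328}{27}-\tfrac{14}3\zeta_2)\\ &\qquad\quad+2g_{gg}c_g^{(1)}+\tfrac43n_f\bar c\,\big]L+O(1)\Big\}.\end{aligned}\tag{33}$$

For $m_b\to0$ the first line of Eq. (32) is $aC_F(L^2-3L+6-2\zeta_2)$. This is the process of Ref. [1], integrated at leading power.

The calculation passes several independent checks:

- The collinear limit of Eq. (17) reproduces the real part of Eq. (12).
- At $r=1$ the four denominators of $X$ are linearly dependent. Partial fractions then give ${\rm Re}X=c_\epsilon/\epsilon^2-5\zeta_2$, in agreement with Eq. (19).
- The $1/\epsilon$ pole of Eq. (24) reproduces all three singular terms of $P^{(1)}_{gi}$ in Eq. (25).
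- The $1/\epsilon^2$ pole of $\hat d_i^{(2)}$ gives the same $v_i$ as the Higgs matrix elements.
- Through $a^{3/2}$, the largest eigenvalue of Eq. (30) equals the known multiplicity anomalous dimension [20], including its $n_f$ terms.

For numerical estimates I take $M_H=125$ GeV, $m_c=1.5$ GeV, $m_b=4.9$ GeV and $\alpha_s(M_H)=0.113$. This gives $\alpha_s(2m_c)=0.25$ and $\alpha_s(2m_b)=0.18$. Charm is treated as massless for $\Upsilon$.

Equation (15) gives $c_g^{(1)}=20.3$ for $J/\psi$ and $18.6$ for $\Upsilon$. The quark coefficient is $2.48$ for a massless flavor, $1.46$ for the constituent flavor, and $-0.82$ for $b\to J/\psi$. Integrating Eq. (30) by hand gives the approximate values of $\mathcal N$ below. The NNDL column omits $G_i$, $p_{qi}$, $h$ and $\kappa_\lambda$.

| Channel | Lowest order, $\mu=M$ | NNDL | N$^3$DL |
|---|---|---|---|
| $H\to b\bar b$, $J/\psi$ | 1.65 | 2.40 | 2.53 |
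| $H\to gg$, $J/\psi$ | 2 | 6.6 | 7.1 |
| $H\to b\bar b$, $\Upsilon$ | 0.45 | 0.70 | 0.70 |
| $H\to gg$, $\Upsilon$ | 2 | 3.6 | 3.7 |

Two features stand out. First, the yields lie well above their lowest-order values, while the fourth tower changes them by about 7% or less. This shift is not a full error estimate. The factor $1+ac_g^{(1)}$ equals 1.8 for $J/\psi$, so the two-loop constants, which are not computed here, may be sizable.

Second, the $gg$ channel, absent from Ref. [1], is important. With branching fractions 0.58 for $b\bar b$ and 0.082 for $gg$, it adds about 40% to the octet $J/\psi$ yield and 75% to the octet $\Upsilon$ yield. These ratios do not depend on the NRQCD matrix elements.

The matrix elements used in Ref. [1] are $6.6\times10^{-3}$ GeV$^3$ for $J/\psi$ and $5.9\times10^{-3}$ GeV$^3$ for $\Upsilon$. With them, the two channels give octet branching fractions of about $1.3\times10^{-4}$ and $8\times10^{-7}$. A sample of $1.6\times10^8$ Higgs bosons at the high-luminosity LHC would contain roughly $2\times10^4$ such $J/\psi$ and $10^2$ such $\Upsilon$, before leptonic branching fractions and cuts. These numbers scale with the matrix elements, and the singlet and other octet channels must be added separately.

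In conclusion, the ${}^3S_1$ color-octet widths of the Higgs boson are now determined through four towers of logarithms, with full color and with no parameter beyond the usual NRQCD matrix element. Two further tests remain to be made. The constant $J$ should be implicit in the small-$z$ expansion of Ref. [11], and Eq. (30) should follow from the evolution of Ref. [10] by a change of scheme.
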